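\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\B{\mathbf B}
\def\na{\nabla}
\def\spt{\operatorname{spt}}
\def\osc{\operatorname{osc}}

\begin{document}

\title[Liouville theorems for the Lagrangian phase]{Liouville theorems for the phase of Hamiltonian stationary Lagrangian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bernstein problem for entire Hamiltonian stationary Lagrangian graphs, assuming neither a Hessian bound nor a critical or supercritical phase. We first show that, under Euclidean volume growth, the phase has finitely many limit values and its other level sets are thin at infinity. We deduce that in $\C^3$ such a graph is special Lagrangian if its mean curvature has polynomial growth in $L^q$ for some $q>2$. In particular, every polynomial or algebraic entire solution in three variables has constant phase. This fails in four variables. Finally, in every dimension, an entire graph of linear growth is special Lagrangian if it has Euclidean volume growth or if its phase oscillates by at most $\pi$.
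\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $u$ be a smooth function on $\R^n$, and let $L_u=\{(x,Du(x))\}\subset\C^n$ be its gradient graph. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $D^2u$, the \emph{phase} of $L_u$ is
\[
\theta=\sum_{i=1}^n\arctan\lambda_i .
\]
By Harvey--Lawson \cite{HL}, the mean curvature vector is $H=J\na\theta$, where $\na$ is the gradient for the induced metric. The graph is \emph{special Lagrangian} (SL) if $\theta$ is constant. It is \emph{Hamiltonian stationary Lagrangian} (HSL) if
\begin{equation}\label{HS}
\Delta\theta=0
\end{equation}
for the induced Laplacian. The same terms are used for any Lagrangian submanifold with a single-valued phase.

HSLs are the critical points of volume under Hamiltonian deformations; see Oh \cite{Oh}. Schoen--Wolfson \cite{SW} studied volume minimization among Lagrangians as a way to produce SLs, and for this purpose one needs to know when an HSL is SL. For entire graphs this is the Bernstein problem for \eqref{HS}. The phase is then a bounded harmonic function, and the question is whether it is constant. Flatness cannot be expected in general, since every harmonic function of two variables has phase zero.

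Mese \cite{Me} obtained Bernstein theorems for surfaces under a volume growth constraint. Warren \cite{W} proved that the phase is constant when $u$ is semiconvex. Combined with Yuan's theorems \cite{Y1,Y2}, this shows that $u$ is quadratic if it is convex or if $\inf\theta>(n-2)\pi/2$. Recently Ding \cite{D} proved an almost monotonicity formula, a regularity theorem and a compactness theorem for HSL currents with bounded phase. He deduced that an entire graph is flat if $D^2u\ge-1/\sqrt3$, or if $\theta\ge(n-2)\pi/2$ and $Du$ has linear growth. The local regularity of Lipschitz graphs is treated by Bhattacharya--Orriols--Skorobogatova \cite{BOS}.

To our knowledge, all previous Liouville theorems for $n\ge3$ assume a one-sided bound on $D^2u$ or a phase which is at least critical, that is, $|\theta|\ge(n-2)\pi/2$. Here we assume neither. No Harnack inequality is then available, and the graph may be asymptotic to several SL cones with different phases.

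Let $\mu$ be the induced measure on $L$, and let $\B_R(Y)$ denote a ball of $\C^n$. We say that $L$ has \emph{Euclidean volume growth} if
\[
\liminf_{R\to\infty}R^{-n}\mu(\B_R(0))<\infty.
\]
Our starting point is the following description of the phase at infinity (see \S3).

\begin{theorem}\label{T1}
Let $n\ge3$, and let $L\subset\C^n$ be a properly embedded HSL without boundary, with bounded single-valued phase and Euclidean volume growth. Then there is a measure $\nu$ on $\R$ with finite support such that
\begin{equation}\label{nu}
\lim_{R\to\infty}R^{-n}\int_{\B_R(0)}g(\theta)\,d\mu=\int g\,d\nu\qquad\text{for all }g\in C^2(\R).
\end{equation}
Moreover,
\begin{equation}\label{fin}
\int_L\frac{|H|^2}{1+|X|^{n-2}}\,d\mu(X)<\infty ,
\end{equation}
and for each $t\notin\spt\nu$ there is $c(t)>0$ such that
\begin{equation}\label{thin}
\int_L\frac{|H|^2}{|X-Y|^{n-2}}\,d\mu(X)\ge c(t)\qquad\text{whenever }Y\in L,\ \theta(Y)=t .
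\end{equation}
\end{theorem}

In the language of potential theory, \eqref{fin} and \eqref{thin} say that $\{\theta=t\}$ is thin at infinity for the kernel $|X-Y|^{2-n}$. The proof uses Ding's device of weighting the monotonicity formula by a convex function of the phase \cite[Theorem 1.1]{D}. The finiteness of $\spt\nu$ is an elliptic analogue of the decomposition of tangent flows due to Neves \cite{N}.

A half-infinite cylinder of fixed radius is thin at infinity in $\R^n$ for $n\ge4$, but not for $n=3$. This classical consequence of Wiener's test (see \cite{IM}) is the idea behind our main result, proved in \S4.

\begin{theorem}\label{T2}
Let $L\subset\C^3$ be an entire HSL graph, or more generally a properly embedded HSL which is diffeomorphic to $\R^3$ and has bounded phase. Assume that $L$ has Euclidean volume growth, and that for some $q>2$ and $K,C>0$,
\begin{equation}\label{Lq}
\int_{\B_R(0)}|H|^q\,d\mu\le CR^K\qquad\text{for all }R\ge1 .
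\end{equation}
Then $L$ is special Lagrangian.
\end{theorem}

For $q=2$, the bound \eqref{Lq} holds automatically by \eqref{fin}. So we ask only for an arbitrarily small gain in the exponent, with an arbitrary polynomial loss. In particular, \eqref{Lq} holds if $|H|$ is bounded by a polynomial in $|X|$.

\begin{corollary}\label{C3}
Let $u\in C^\infty(\R^3)$ solve \eqref{HS}. If $Du$ is semialgebraic, in particular if $u$ is a polynomial, then $u$ has constant phase.
\end{corollary}

\begin{remark}
The dimension is sharp. The cubic
\begin{equation}\label{cubic}
u=\tfrac12x_4\,(x_1^2+x_2^2+x_3^2)-\tfrac16x_4^3
\end{equation}
solves \eqref{HS} on $\R^4$ with $\theta=2\arctan x_4$. Its graph has Euclidean volume growth and bounded mean curvature. The topological assumption in Theorem \ref{T2} cannot be dropped either, by an example of Chen--Warren \cite{CW}. Both examples are checked in Appendix II, and serve only to show sharpness.
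\end{remark}

In higher dimensions, constancy of the phase is restored by a growth condition on the gradient (see \S5).

\begin{theorem}\label{T4}
Let $n\ge2$, and let $u\in C^\infty(\R^n)$ solve \eqref{HS} with
\[
\liminf_{R\to\infty}R^{-1}\sup_{|x|\le R}|Du|<\infty .
\]
Then $\theta$ is constant if one of the following conditions holds:
\begin{itemize}
\item[i)] $\sup\theta-\inf\theta\le\pi$;
\item[ii)] $L_u$ has Euclidean volume growth.
\end{itemize}
\end{theorem}

The range $(n-2)\pi/2\le\theta<n\pi/2$ treated in \cite[\S8]{D} is one interval of length $\pi$, and i) allows any such interval. For $n=3$ it allows the whole range $|\theta|\le\pi/2$. Condition ii) does not restrict the phase at all, and \eqref{cubic} shows that in this case linear growth cannot be replaced by quadratic growth. If in Theorem \ref{T2} or Theorem \ref{T4} the graph has $|\theta|>(n-2)\pi/2$ at one point, then it is flat by \cite{Y2}.

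We do not settle the Bernstein problem in dimension three in full. We do not know whether the volume growth or \eqref{Lq} can be removed from Theorem \ref{T2}. Nor do we know whether linear growth alone suffices in Theorem \ref{T4}.

\section{Preliminary}

\subsection{Lagrangian graphs}
We write $X=(x,p)\in\R^n\times\R^n=\C^n$, and identify functions on $L_u$ with functions of $x$. With $v=\sqrt{\det(I+(D^2u)^2)}$, we have
\begin{equation}\label{det}
d\mu=v\,dx,\qquad \det(I+\sqrt{-1}D^2u)=e^{\sqrt{-1}\theta}v .
\end{equation}
Each coordinate function $x_j$ or $p_j$ has gradient of length at most $1$ on $L_u$. By Hadamard's inequality, every minor of $D^2u$ is therefore bounded by $v$. Likewise, for a real $C^1$ function $F$ and any coordinate functions $\xi_1,\dots,\xi_{n-1}$,
\begin{equation}\label{had}
|dF\wedge d\xi_1\wedge\dots\wedge d\xi_{n-1}|\le|\na F|\,d\mu\qquad\text{on }L_u .
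\end{equation}
Since the induced metric is at most $v^2$ times the Euclidean one, we also have $|DF|\,dx\le|\na F|\,d\mu$.

\subsection{Three standard facts}
The first is the inequality of Michael--Simon \cite{MS}. If $L$ is an $n$-dimensional submanifold of Euclidean space and $\varphi\ge0$ is Lipschitz with compact support, then
\begin{equation}\label{MS}
\Big(\int\varphi^{\frac n{n-1}}d\mu\Big)^{\frac{n-1}n}\le C(n)\int\big(|\na\varphi|+|H|\varphi\big)\,d\mu .
\end{equation}

The second is an iteration lemma \cite[Chapter V, Lemma 3.1]{G}. If $V\ge0$ is bounded on $[\frac12,1]$ and
\begin{equation}\label{iter}
V(s)\le\tfrac12V(t)+A(t-s)^{-N}\qquad\text{for all }\tfrac12\le s<t\le1,
\end{equation}
then $V(\frac12)\le C(N)A$.

The third is the unicoherence of $\R^3$: if two closed connected sets cover $\R^3$, then their intersection is connected.

\medskip
\noindent\textbf{Notational conventions.}
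We write $B_r$ for the ball of $\R^n$ centered at the origin, $\B_r=\B_r(0)\subset\C^n$, and $\omega_n=|B_1|$. For a fixed point $Y\in L$ we put $\rho=|X-Y|$, and we let $Z$ be the normal component of $X-Y$. The letters $c,C$ denote positive constants which may change from line to line.

\section{HSLs with bounded phases: structure at infinity}

In this section $n\ge3$, and $L\subset\C^n$ is a properly embedded HSL without boundary whose phase is single-valued and bounded. After a translation, $0\in L$.

For $Y\in L$, $R>0$ and $f\in C^2(L)$, Appendix I gives
\begin{equation}\label{id}
R^{-n}\int_{\B_R(Y)}f\,d\mu-\omega_nf(Y)=\int_{\B_R(Y)}\Big(\frac{f|Z|^2}{\rho^{n+2}}+k_R\,f\langle Z,H\rangle+K_R\,\Delta f\Big)d\mu ,
\end{equation}
where
\[
k_R=\rho^{-n}\int_{\rho/R}^1\sigma^{n-1}d\sigma,\qquad
K_R=\frac{\rho^{2-n}}2\int_{\rho/R}^1\sigma^{n-3}(1-\sigma^2)\,d\sigma .
\]
As $R\to\infty$, both kernels increase, and $K_R\to\rho^{2-n}/(n(n-2))$. For $0\le a\le1$,
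\[
\Big(\int_a^1\sigma^{n-1}d\sigma\Big)^2\le2\int_a^1\sigma^{n-1}(1-\sigma)\,d\sigma\le\int_a^1\sigma^{n-3}(1-\sigma^2)\,d\sigma .
\]
Hence $\rho^{n+2}k_R^2\le2K_R$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{cross}
k_R|Z||H|\le\frac{|Z|^2}{2\rho^{n+2}}+K_R|H|^2 .
\end{equation}

Now take $f=g(\theta)$ with $0\le g\in C^2(\R)$. Then $\Delta f=g''(\theta)|H|^2$, so \eqref{id} and \eqref{cross} yield
\begin{equation}\label{mv}
R^{-n}\int_{\B_R(Y)}g(\theta)\,d\mu\ \ge\ \omega_ng(\theta(Y))+\int_{\B_R(Y)}\Big(\frac{g(\theta)|Z|^2}{2\rho^{n+2}}+K_R\,(g''-g)(\theta)\,|H|^2\Big)d\mu .
\end{equation}

\begin{lemma}\label{L1}
If $L$ has Euclidean volume growth, then there is $\Lambda>0$ such that for all $Y\in L$ and $r>0$,
\begin{equation}\label{bds}
\int_L\Big(\frac{|Z|^2}{\rho^{n+2}}+\frac{|H|^2}{\rho^{n-2}}\Big)d\mu\le\Lambda,\qquad \mu(\B_r(Y))\le\Lambda r^n .
\end{equation}
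Moreover,
\begin{equation}\label{decay}
\lim_{R\to\infty}R^{2-n}\int_{\B_R}|H|^2d\mu=0,\qquad \lim_{R\to\infty}R^{1-n}\int_{\B_R}|H|\,d\mu=0 .
\end{equation}
\end{lemma}

\begin{proof}
The number $\liminf_{R\to\infty}R^{-n}\mu(\B_R(Y))$ does not depend on $Y$. Apply \eqref{mv} with $g(t)=e^{2t}$, for which $g''-g=3g$. Since $\theta$ is bounded, monotone convergence gives the first bound in \eqref{bds}. The second follows from the first, \eqref{cross}, and \eqref{id} with $f=1$.

The measure $|H|^2|X|^{2-n}d\mu$ is finite. The functions $(|X|/R)^{n-2}\mathbf 1_{\B_R}$ are bounded by $1$ and tend to $0$ pointwise. Dominated convergence gives the first limit in \eqref{decay}. The second follows from the Cauchy--Schwarz inequality and the volume bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{L1} gives \eqref{fin}. For $f=g(\theta)$, the integrand on the right of \eqref{id} is dominated by a multiple of the integrand in \eqref{bds}. Hence $R^{-n}\int_{\B_R(Y)}g(\theta)d\mu$ converges as $R\to\infty$. The limit does not depend on $Y$, by the inclusions
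\[
\B_{R-|Y|}\subset\B_R(Y)\subset\B_{R+|Y|}.
\]
It is a positive linear functional of $g$, so it defines a finite measure $\nu$ with compact support which satisfies \eqref{nu}.

Next we show that $\spt\nu$ is finite. Let $g\ge0$. Let $\chi$ be a cutoff function with $\chi=1$ on $\B_R$, $\chi=0$ outside $\B_{2R}$, and $|\na\chi|\le1/R$. Applying \eqref{MS} to $\chi\, g(\theta)$ gives
\[
\Big(\int_{\B_R}g(\theta)^{\frac n{n-1}}d\mu\Big)^{\frac{n-1}n}\le\frac{C(n)}R\int_{\B_{2R}}g(\theta)\,d\mu+C(n,g)\int_{\B_{2R}}|H|\,d\mu .
\]
Divide by $R^{n-1}$ and let $R\to\infty$. By \eqref{decay},
\[
\Big(\int g^{\frac n{n-1}}d\nu\Big)^{\frac{n-1}n}\le C(n)\int g\,d\nu .
\]
Letting $g$ decrease to the indicator function of a compact interval $I$, we find that $\nu(I)=0$ or $\nu(I)\ge c(n)$. Thus every point of $\spt\nu$ is an atom of mass at least $c(n)$, and there are finitely many of them.

Finally, let $t\notin\spt\nu$. Choose $0\le g\in C^2_c(\R)$ with $g(t)=1$ and $g=0$ on $\spt\nu$. If $\theta(Y)=t$, then letting $R\to\infty$ in \eqref{mv} gives
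\[
0\ge\omega_n-\frac{\sup|g''-g|}{n(n-2)}\int_L\frac{|H|^2}{\rho^{n-2}}\,d\mu .
\]
This is \eqref{thin}.
\end{proof}

\section{HSLs with bounded phases: rigidity in dimension three}

Let $L$ be as in Theorem \ref{T2}, with $0\in L$. Since $L$ is properly embedded, its bounded subsets are exactly the relatively compact ones. The topology of $L$ is used only in the following lemma.

\begin{lemma}\label{L2}
If $\inf\theta<t<\sup\theta$, then there is $r_0$ such that for every $r\ge r_0$ the level set $\{\theta=t\}$ contains a point $Y$ with $|Y|=r$.
\end{lemma}

\begin{proof}
Let $U_+$ be a component of $\{\theta>t\}$, and let $U_-$ be a component of $\{\theta<t\}$. Both are unbounded by the maximum principle. Choose a compact path in $L$ which meets $U_+$ and $U_-$, and choose $r_0$ so that this path lies in $\B_{r_0}$.

For $r\ge r_0$, let $A$ be the component of $L\cap\overline\B_r$ containing the path. Since $A$ is compact and $L$ is diffeomorphic to $\R^3$, the set $L\setminus A$ has exactly one unbounded component $E$, and $L\setminus E$ is compact. We have $\partial E\subset A$. Points of $A$ with $|X|<r$ are interior to $A$, so $|X|=r$ on $\partial E$.

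The closure of every component of $L\setminus A$ meets $A$. Hence the closed set $L\setminus E$ is connected. By unicoherence, $\partial E=\overline E\cap(L\setminus E)$ is connected. Each of the connected sets $U_\pm$ meets both $A$ and $E$, so it meets $\partial E$. Therefore $\theta=t$ somewhere on $\partial E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $\theta$ is not constant. Since $\spt\nu$ is finite, we can choose $t\notin\spt\nu$ with $\inf\theta<t<\sup\theta$. Put $dm=|H|^2d\mu$. We shall prove that
\begin{equation}\label{log}
m(A_R)\ge\frac{cR}{\log R}\qquad\text{for all large }R,\quad\text{where }A_R=\B_{3R}\setminus\B_{R/2}.
\end{equation}
This suffices. Indeed, the annuli $A_{6^j}$ are disjoint, so \eqref{log} gives
\[
\int_L\frac{dm}{1+|X|}\ge c\sum_{j\ge j_0}\frac1j=\infty ,
\]
which contradicts \eqref{fin}.

\emph{Step 1: localizing the potential.}
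For $r\ge r_0$, let $Y_r$ be the lexicographically least point of the compact set $\{\theta=t,\ |X|=r\}$. This set is nonempty by Lemma \ref{L2}, and $r\mapsto Y_r$ is a Borel map. Separating the cases $|X|<2r$ and $|X|\ge2r$, we get
\[
\int_{|X-Y_r|\ge r/2}\frac{dm}{|X-Y_r|}\le\frac2r\,m(\B_{2r})+2\int_{|X|\ge2r}\frac{dm}{|X|}.
\]
The right side tends to $0$ by \eqref{decay} and \eqref{fin}. So \eqref{thin} gives, with $c_0=c(t)/2$,
\[
\int_{\B_{r/2}(Y_r)}\frac{dm}{|X-Y_r|}\ge c_0\qquad\text{for all large }r .
\]
For $r\in[R,2R]$ the ball $\B_{r/2}(Y_r)$ lies in $A_R$. Integrating in $r$, we obtain
\begin{equation}\label{avg}
c_0R\le\int_{A_R}P\,dm,\qquad P(X)=\int_R^{2R}\frac{dr}{|X-Y_r|}.
\end{equation}
Let $s\in(0,1)$, to be chosen below. Write $P=P_1+P_2$, where $P_1$ is the contribution of those $r$ with $|X-Y_r|\ge s$.

\emph{Step 2: distances at least $s$.}
Since $|X-Y_r|\ge\big||X|-r\big|$, we have
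\begin{equation}\label{P1}
P_1(X)\le\int_R^{2R}\frac{dr}{\max\{s,\big||X|-r\big|\}}\le2+2\log\frac Rs .
\end{equation}

\emph{Step 3: distances less than $s$.}
For $\tau>0$ put
\[
\phi_\tau(X)=\tau^{-1}\big|\{r\in[R,2R]:|X-Y_r|<\tau\}\big| .
\]
The inequality $|X-Y_r|\ge\big||X|-r\big|$ gives $\phi_\tau\le2$. By Fubini's theorem and \eqref{bds},
\[
\int_L\phi_\tau\,d\mu=\tau^{-1}\int_R^{2R}\mu(\B_\tau(Y_r))\,dr\le\Lambda R\tau^2 .
\]
H\"older's inequality and \eqref{Lq} now give
\[
\int_{A_R}\phi_\tau\,dm\le\|H\|^2_{L^q(\B_{3R})}\,\|\phi_\tau\|_{L^\infty}^{2/q}\,\|\phi_\tau\|_{L^1}^{1-2/q}\le CR^{2K/q}(R\tau^2)^{1-2/q}.
\]
A dyadic decomposition shows that $P_2\le2\sum_{j\ge0}\phi_{2^{-j}s}$. Since $q>2$, the resulting series converges, and
\begin{equation}\label{P2}
\int_{A_R}P_2\,dm\le CR^{2K/q}(Rs^2)^{1-2/q}.
\end{equation}

\emph{Step 4: conclusion.}
Choose $s=R^{-N}$, with $N=N(K,q)$ so large that the right side of \eqref{P2} is bounded as $R\to\infty$. For large $R$, \eqref{avg} and \eqref{P1} then give
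\[
\tfrac12c_0R\le\big(2+2(N+1)\log R\big)\,m(A_R).
\]
This proves \eqref{log}, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
The graph $L_u$ is a closed semialgebraic set of dimension three. The number of its intersection points with a generic affine $3$-plane is bounded by a constant. By Crofton's formula, $L_u$ has Euclidean volume growth.

The function $|H|^2$ is a rational expression in $D^2u$ and $D^3u$, so it is continuous and semialgebraic on $L_u$. Such a function on a closed semialgebraic set is bounded by a power of $1+|X|^2$, up to a constant factor \cite[Proposition 2.6.2]{BCR}. Hence \eqref{Lq} holds, and Theorem \ref{T2} applies.
\end{proof}

\section{Volume estimates and rigidity for graphs of linear growth}

Let $K\ge1$, and let $u\in C^\infty(\overline B_1)$ satisfy $u(0)=0$ and $|Du|\le K$. Put
\[
V(t)=\int_{B_t}v\,dx .
\]
In this section, integrals over $B_t$ with respect to $\mu$ are taken over the part of the graph above $B_t$. In Lemma \ref{L3} and Proposition \ref{P4}, the constants depend only on $n$ and $K$.

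For $\frac12\le s<t\le1$, we use cutoff functions $\varphi\in C_c^\infty(B_t)$ with $0\le\varphi\le1$, $\varphi=1$ on $B_s$, and $|D^j\varphi|\le C(t-s)^{-j}$ for $j\le2n$.

The first lemma does not use \eqref{HS}. It rests on the double divergence structure of Hessian minors. It is modelled on Fu's uniqueness theorem \cite{F}, by which a vertically bounded Lagrangian integral cycle is determined by its horizontal part.

\begin{lemma}\label{L3}
There are $C,N$ such that for all $F\in C^1(\overline B_1,\C)$ with $|F|\le1$, and all $\varepsilon\in(0,1]$,
\[
\Big|\int\varphi F e^{\sqrt{-1}\theta}d\mu\Big|\le\varepsilon V(t)+\frac{C\,\mathcal E}{(\varepsilon(t-s))^N},
\qquad \mathcal E=\int_{B_t}|F|\,dx+\int_{B_t}|\na F|\,d\mu .
\]
\end{lemma}

\begin{proof}
We prove by induction on $k$ that there are $C_k,N_k$ with the following property. For every $k\times k$ minor $M$ of $D^2u$, every $\psi\in C_c^\infty(B_t)$ and every $\varepsilon\in(0,1]$,
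\begin{equation}\label{ind}
\Big|\int\psi FM\,dx\Big|\le\|\psi\|_{C^{2k}}\big(\varepsilon V(t)+C_k\varepsilon^{-N_k}\mathcal E\big).
\end{equation}
For $k=0$ we have $M=1$, and \eqref{ind} is clear.

Let $k\ge1$ and $M=\det(u_{ij})_{i\in I,\,j\in I'}$. Let $M^{ij}$ be the cofactors of this matrix; up to sign they are minors of order $k-1$. Summing over $i\in I$ and $j\in I'$, we have $kM=M^{ij}u_{ij}$. The Piola identity and the symmetry of $D^2u$ give $\partial_jM^{ij}=0$ and $\partial_iM^{ij}=0$. Two integrations by parts yield
\begin{equation}\label{ibp}
k\int\psi FM\,dx=\int u\,\psi_{ij}FM^{ij}\,dx+\int\big(u\,\psi_jM^{ij}F_i-\psi\,u_iM^{ij}F_j\big)\,dx .
\end{equation}

For fixed $i$, the form $\sum_jM^{ij}F_j\,dx$ is, up to sign, the wedge product of $dF$ with the $dp_a$ for $a\in I\setminus\{i\}$ and the $dx_b$ for $b\notin I'$. The same holds for $\sum_iM^{ij}F_i\,dx$, with $I$ and $I'$ interchanged. By \eqref{had}, the last integral in \eqref{ibp} is at most $C\|\psi\|_{C^1}\mathcal E$ in absolute value.

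Extend $u$ to a $K$-Lipschitz function on $\R^n$ bounded by $K$. Let $u_\delta$ be its mollification at scale $\delta\le1$. Then $|u-u_\delta|\le K\delta$ and $\|u_\delta\|_{C^l}\le C\delta^{-l}$ for $l\le2n$. In the first integral on the right of \eqref{ibp}, write $u=(u-u_\delta)+u_\delta$. For the first part we use $|M^{ij}|\le v$. For the second we use the induction hypothesis, with test function $u_\delta\psi_{ij}$ and with $\delta^{2k-1}$ in place of $\varepsilon$. The integral is thus bounded by
\[
C\|\psi\|_{C^{2k}}\Big(\delta V(t)+\delta^{2-2k}\big(\delta^{2k-1}V(t)+C_{k-1}\delta^{-(2k-1)N_{k-1}}\mathcal E\big)\Big).
\]
Taking $\delta$ to be a small fixed multiple of $\varepsilon$ proves \eqref{ind}.

By \eqref{det}, $e^{\sqrt{-1}\theta}v$ is a linear combination of the principal minors of $D^2u$. The lemma follows from \eqref{ind} with $\psi=\varphi$, and with $\varepsilon$ replaced by a small multiple of $\varepsilon(t-s)^{2n}$.
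\end{proof}

In the critical and supercritical range, volume bounds come from the positivity of the functions $\sigma_k(D^2u)$; see \cite{WY} and \cite[Lemma 8.2]{D}. Lemma \ref{L3} replaces that positivity.

\begin{proposition}\label{P4}
If $u$ solves \eqref{HS} and $\osc_{B_1}\theta\le\pi$, then $V(\frac12)\le C$.
\end{proposition}

\begin{proof}
Choose a constant $\theta_0$ such that $\vartheta=\theta-\theta_0$ satisfies $|\vartheta|\le\pi/2$. Given $\frac12\le s<t\le1$, put $d=t-s$, $s_1=s+d/3$ and $s_2=s+2d/3$.

Lemma \ref{L3} with $F=e^{-\sqrt{-1}\theta}$ gives
\begin{equation}\label{a}
V(s)\le\tfrac14V(t)+Cd^{-N}\Big(1+\int_{B_{s_1}}|H|\,d\mu\Big).
\end{equation}
With the constant $F=e^{-\sqrt{-1}\theta_0}$, and using $\cos\vartheta\ge0$, it gives
\begin{equation}\label{b}
\int_{B_{s_2}}\cos\vartheta\,d\mu\le\varepsilon V(t)+C(\varepsilon d)^{-N}\qquad\text{for all }\varepsilon\in(0,1].
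\end{equation}

The function $b=\pi^2/4-\vartheta^2$ satisfies $0\le b\le\pi\cos\vartheta$ and $\Delta b=-2|H|^2$. Let $\varphi$ be a cutoff function for the radii $s_1<s_2$. Then
\[
|\Delta(\varphi^2)|\le Cd^{-2}+2\varphi|D\varphi||H| .
\]
Since $b$ is bounded, it follows that
\[
2\int\varphi^2|H|^2d\mu=-\int b\,\Delta(\varphi^2)\,d\mu\le\int\varphi^2|H|^2d\mu+Cd^{-2}\int_{B_{s_2}}b\,d\mu .
\]
Therefore, for every $\eta>0$,
\begin{equation}\label{c}
\int_{B_{s_1}}|H|\,d\mu\le\eta V(t)+\frac{C}{\eta d^2}\int_{B_{s_2}}\cos\vartheta\,d\mu .
\end{equation}

Take $\eta$ to be a small multiple of $d^N$, and then $\varepsilon$ a small multiple of $d^{2N+2}$. Combining \eqref{a}, \eqref{b} and \eqref{c}, we get
\[
V(s)\le\tfrac12V(t)+Cd^{-N'}
\]
for some $N'$. This is \eqref{iter}, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
If $n=2$, we regard $u$ as a function of three variables, which preserves all hypotheses. So let $n\ge3$. After subtracting an affine function, $u(0)=0$ and $Du(0)=0$.

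Choose $K\ge1$ and $R_j\to\infty$ with $|Du|\le KR_j$ on $B_{R_j}$. The functions
\[
u_j(x)=R_j^{-2}u(R_jx)
\]
solve \eqref{HS} and satisfy $|Du_j|\le K$ on $B_1$. Denote their phases, measures and volume functions by $\theta_j$, $\mu_j$ and $V_j$.

Under i), Proposition \ref{P4} gives
\[
\mu(\B_{R_j/2})\le R_j^nV_j(\tfrac12)\le CR_j^n,
\]
so ii) holds. Hence we may assume ii). The part of $L_u$ above $B_{R_j}$ lies in $\B_{(K+1)R_j}$. Lemma \ref{L1} therefore gives
\[
V_j(1)\le C,\qquad \int_{B_1}|D\theta_j|\,dx\le\int_{B_1}|\na\theta_j|\,d\mu_j\longrightarrow0 .
\]
By the Euclidean Poincar\'e inequality, a subsequence of $\theta_j$ converges in $L^1(B_1,dx)$ to a constant $\theta_*$.

Put $g(t)=\cosh(2(t-\theta_*))-1$. Apply Lemma \ref{L3} to $u_j$ with $s=\frac12$, $t=1$ and
\[
F=c\,g(\theta_j)\,e^{-\sqrt{-1}\theta_j},
\]
where $c>0$ is a fixed constant making $|F|\le1$. Both terms of $\mathcal E$ tend to $0$ as $j\to\infty$. Since $\varepsilon$ is arbitrary and $V_j(1)$ is bounded,
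\begin{equation}\label{van}
\int_{B_{1/2}}g(\theta_j)\,d\mu_j\longrightarrow0 .
\end{equation}

Now fix $Y\in L_u$. For large $j$, the ball $\B_{R_j/4}(Y)$ lies above $B_{R_j/2}$. Since $g''\ge g\ge0$, \eqref{mv} gives
\[
\omega_n\,g(\theta(Y))\le(R_j/4)^{-n}\int_{\B_{R_j/4}(Y)}g(\theta)\,d\mu\le4^n\int_{B_{1/2}}g(\theta_j)\,d\mu_j .
\]
By \eqref{van}, $g(\theta(Y))=0$. Thus $\theta\equiv\theta_*$.
\end{proof}

\section{Appendix I: A weighted mean value identity}

We derive \eqref{id} by the usual monotonicity computation; see \cite[\S17]{S}. Apply the divergence theorem to the vector field $f\,(X-Y)$ on $L\cap\B_s(Y)$, and use $|\na\rho|^2=1-|Z|^2/\rho^2$. In the sense of distributions in $s$, this gives
\begin{align*}
\frac d{ds}\Big(s^{-n}\int_{\B_s(Y)}f\,d\mu\Big)={}&\frac d{ds}\int_{\B_s(Y)}\frac{f|Z|^2}{\rho^{n+2}}\,d\mu\\
&+s^{-n-1}\int_{\B_s(Y)}\big(f\langle Z,H\rangle+\langle\na f,X-Y\rangle\big)\,d\mu .
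\end{align*}
The function $s^2-\rho^2$ vanishes on the boundary of the ball, so
\[
\int_{\B_s(Y)}\langle\na f,X-Y\rangle\,d\mu=\frac12\int_{\B_s(Y)}(s^2-\rho^2)\,\Delta f\,d\mu .
\]
As $s\to0$, the quantity $s^{-n}\int_{\B_s(Y)}f\,d\mu$ tends to $\omega_nf(Y)$. Near $Y$ we have $|Z|\le C\rho^2$, so all terms are integrable. Integrating over $s\in(0,R)$ and using Fubini's theorem gives \eqref{id} with
\[
k_R=\int_\rho^Rs^{-n-1}ds,\qquad K_R=\frac12\int_\rho^Rs^{-n-1}(s^2-\rho^2)\,ds .
\]
The substitution $\sigma=\rho/s$ gives the formulas stated in \S3.

\section{Appendix II: Two examples}

\subsection*{The cubic}
The graph of \eqref{cubic} is swept out by paraboloids, in the manner of Joyce's evolving quadrics \cite{J}. Write $x=(y,s)\in\R^3\times\R$. The eigenvalues of $D^2u$ are $s$, $s$ and $\pm\sqrt{s^2+|y|^2}$. Hence $\theta=2\arctan s$. The induced metric is
\[
(1+s^2)|dy|^2+(y\cdot dy)^2+(1+s^2+|y|^2)\,ds^2 ,
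\]
so that $v=(1+s^2)(1+s^2+|y|^2)$. Therefore
\[
\Delta\theta=v^{-1}\partial_s\big((1+s^2)\,\partial_s\theta\big)=0,\qquad |H|^2=\frac4{(1+s^2)^2(1+s^2+|y|^2)}\le4 .
\]
The graph is algebraic, so it has Euclidean volume growth. Adding variables on which $u$ does not depend gives examples for all $n\ge4$.

\subsection*{A neck in $\C^3$}
Chen--Warren \cite{CW} observed that $u=|x|$ solves \eqref{HS} on $\R^3\setminus\{0\}$. Its graph extends to the properly embedded Lagrangian
\[
\{(s\xi,\xi):s\in\R,\ \xi\in\mathbb S^2\}.
\]
The induced metric is $ds^2+(1+s^2)\,d\xi^2$. The phase is $\pi-2\arctan s$, which is bounded, harmonic and not constant. This submanifold has Euclidean volume growth and bounded mean curvature. Its phase has compact level sets, so the conclusion of Lemma \ref{L2} fails.

\end{document}
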